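\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathcal G}}
\def\KK{{\mathcal K}}
\def\Sym{{\it Sym}}
\def\QSym{{\it QSym}}
\def\NCSF{{\bf Sym}}
\def\MR{{\bf MR}}
\def\mm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Res{\operatorname{Res}}
\def\Ind{\operatorname{Ind}}
\def\supp{\operatorname{supp}}
\def\ad{\operatorname{ad}}

\title[The inverse problem for towers of algebras]
{The inverse problem for Grothendieck rings\\ of towers of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the graded Hopf algebras which need as many generators in degree $2$ as
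in degree $1$, we determine all those which are the Grothendieck ring of
projective modules of a tower of finite-dimensional complex algebras. They are
the graph products of symmetric functions, their analogues at roots of unity,
and noncommutative symmetric functions. Nothing is assumed about the first
algebra of the tower, or about the way in which the others are generated. We
classify the simple and indecomposable projective modules, and deduce that the
Mantaci-Reutenauer algebras are universal in this class. We conclude by showing
that Serre relations cannot be realized by finite-dimensional algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_0=\CC,A_1,A_2,\ldots$ be finite-dimensional algebras, with associative
embeddings $A_m\otimes A_n\subset A_{m+n}$. Induction and restriction give a
product and a coproduct on the Grothendieck groups
\begin{equation}
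\GG=\bigoplus_{n\ge0}G_0(A_n),\qquad \KK=\bigoplus_{n\ge0}K_0(A_n)
\end{equation}
of all modules and of projective modules. We speak of a \emph{Hopf tower} when
$\GG$ and $\KK$ are dual Hopf algebras.

Symmetric groups give $\KK=\Sym$, the symmetric functions. Hecke algebras at a
primitive $\ell$-th root of unity give the subalgebra $\Sym^{(\ell)}$, generated
over $\QQ$ by the power sums $p_k$ with $\ell\nmid k$ \cite{LLT}. The $0$-Hecke
algebras give the algebra $\NCSF$ of noncommutative symmetric functions
\cite{KT}. Hivert, Novelli and Thibon \cite{HNT} obtained the Mantaci-Reutenauer
algebra $\MR^{(r)}$, the free product of $r$ copies of $\NCSF$, from the
$0$-Ariki-Koike-Shoji algebras. They presented this as an instance of the
\emph{inverse problem} of finding a tower with prescribed Grothendieck rings.
The general question, which \cite{BLL} attributes to Thibon, is to decide for
which Hopf algebras there is a solution.

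For semisimple towers, Zelevinsky's theorem \cite{Zel} says that $\KK$ is a
tensor power of $\Sym$. Bergeron and Li \cite{BL} gave axioms for Hopf towers in
general. Bergeron, Lam and Li \cite{BLL} proved that
$\dim A_n=(\dim A_1)^n\,n!$, and conjectured a classification for $\dim A_1=1$.
The inverse problem is harder than this conjecture suggests, for two reasons.
The Hopf algebra does not determine $A_1$, so that an arbitrary
finite-dimensional algebra has to be allowed there. Moreover, the Mackey formula
is only an identity between composition factors, and $A_n$ may have new
generators in every degree.

We shall solve the problem under a single condition, which bears on the Hopf
algebra and not on the tower. Let $g_k$ be the number of elements of degree $k$
in a minimal homogeneous generating set of $\KK\otimes\QQ$. One always has
$g_2\le g_1$. We prove (Theorem~\ref{main}) that \emph{if $g_2=g_1$, then $\KK$
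is a graph product of copies of $\Sym$, $\Sym^{(\ell)}$ $(\ell\ge3)$ and
$\NCSF$}. This means that $\KK$ is a free product of these algebras, divided by
the commutation of some pairs of factors. The basis of indecomposable projective
modules is determined as well, and every such graph product occurs. In
particular, $\KK\otimes\QQ$ is a quotient of $\MR^{(g_1)}$, so that the example
of \cite{HNT} is universal. When $g_2<g_1$, we obtain only partial results, and
the classification remains open.

\medskip
The paper is organized as follows. Section~2 collects the notations and the
known facts that we use. In Section~3, we study the modules built from a single
simple $A_1$-module. The extraction of a Hecke parameter from degree $3$ follows
an idea of Kazhdan and Wenzl \cite{KW}, but the semisimplicity and rigidity on
which they rely are not available here. In Section~4, we show that every
indecomposable projective module is an induction product of monochromatic ones,
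as was found in \cite{HNT} for the $0$-Ariki-Koike-Shoji algebras. Section~5
contains the construction of the towers, the classification, and what we know of
the remaining case.

\section{Notations and preliminaries}

\subsection{Hopf towers}

We use the definitions of \cite{BLL}: the embeddings are unital, $A_{m+n}$ is
projective over $A_m\otimes A_n$ on both sides, and the duality is given by
$\langle P,M\rangle=\dim\Hom(P,M)$. All modules are finite-dimensional. For a
composition $I=(i_1,\ldots,i_k)$, we set
$A_I=A_{i_1}\otimes\cdots\otimes A_{i_k}$ and write $\Res_I$ for the restriction
to $A_I$. The induction product $M\circ N$ is exact in both variables. The
identity $\Delta[M\circ N]=\Delta[M]\,\Delta[N]$ in $\GG$ is called the
\emph{Mackey formula}. A module \emph{contains} a simple module when the latter
is one of its composition factors.

\begin{lemma}\label{recip}
Let $L$ be simple. If $N$ is a simple submodule of $\Res_IL$, then $L$ is a
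quotient of $\Ind N$. If $N$ is a simple quotient of $\Res_IL$, then $\Ind N$
contains $L$.
\end{lemma}

\begin{proof}
The first assertion is Frobenius reciprocity. In the second case, $L$ embeds in
the module $N'$ coinduced from $N$. By duality,
$\langle P,N'\rangle=\langle\Res_IP,N\rangle=\langle P,\Ind N\rangle$ for all
projective $P$, so that $[N']=[\Ind N]$.
\end{proof}

\subsection{Colors and words}

Let $\epsilon\in A_1$ be an idempotent such that $\epsilon A_1\epsilon$ is basic
and Morita equivalent to $A_1$. Replacing $A_n$ by
$\epsilon^{\otimes n}A_n\epsilon^{\otimes n}$ preserves the module categories and
the restriction functors, hence also their adjoints. We can therefore assume
that the simple $A_1$-modules $S_1,\ldots,S_r$ have dimension one. Their indices
are called \emph{colors}. Let $1_1,\ldots,1_r$ be corresponding orthogonal
idempotents of sum $1$. For a color word $w$ of length $k\le n$, we set
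$1_w=1_{w_1}\otimes\cdots\otimes1_{w_k}\otimes1\in A_n$.

The \emph{words} of an $A_n$-module $M$ are the $w$ of length $n$, counted with
multiplicity $\dim 1_wM$. By the Mackey formula, the words of $M\circ N$ are the
shuffles of those of $M$ and $N$. A simple module is a quotient of some
$S_{w_1}\circ\cdots\circ S_{w_n}$, so that its words all have the same
evaluation (number of letters of each color). Thus $\GG$ and $\KK$ are graded by
evaluation. A module \emph{has color $i$} if its only word is $i^n$. The simple
modules of color $i$ and their projective covers span dual Hopf subalgebras
$\GG^{(i)}$ and $\KK^{(i)}$.

For a simple module $L$, let $\eps_i(L)$ be the largest $m$ such that
$1_{i^m}L\ne0$. The second part of the next lemma is a standard argument for
affine and quiver Hecke algebras \cite{GV,KL}.

\begin{lemma}\label{crystal}
Let $L$ be a simple $A_n$-module.

{\rm(1)} For all $m$, $1_{i^m}L$ is a direct summand of $\Res_{(m,n-m)}L$.

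{\rm(2)} If $m=\eps_i(L)\ge1$, then $1_{i^m}L=\lambda\otimes L'$, where $\lambda$
is simple of color $i$ and $L'$ is simple with $\eps_i(L')=0$. Each such pair
$(\lambda,L')$ comes from exactly one $L$.
\end{lemma}

\begin{proof}
For simple modules, $\Ext^1(F\otimes F',G\otimes G')$ vanishes unless $F\simeq G$
or $F'\simeq G'$. For composition factors of $\Res L$, either condition implies
that $F$ and $G$ have the same evaluation. This proves (1).

Let $\lambda\otimes L'$ be a simple submodule of $1_{i^m}L$. Then $\eps_i(L')=0$,
and $L$ is a quotient of $\lambda\circ L'$. The Mackey formula gives
$1_{i^m}(\lambda\circ L')=\lambda\otimes L'$. So $1_{i^m}L$ is simple, and $L$ is
the only composition factor of $\lambda\circ L'$ not killed by $1_{i^m}$.
Conversely, any simple quotient of $\lambda\circ L'$ gives back the pair
$(\lambda,L')$.
\end{proof}

\subsection{Hecke algebras}

The algebra $H_n(q)$ has generators $T_1,\ldots,T_{n-1}$, subject to the braid
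relations and to $(T_k-q)(T_k+1)=0$. For $q\ne-1$, it is also presented by the
idempotents $\pi_k=(1+T_k)/(1+q)$, with $\pi_j\pi_k=\pi_k\pi_j$ for $|j-k|\ge2$
and
\begin{equation}\label{braid}
\pi_k\pi_{k+1}\pi_k-t\pi_k=\pi_{k+1}\pi_k\pi_{k+1}-t\pi_{k+1},
\qquad t=\frac{q}{(1+q)^2}.
\end{equation}
The $\pi_k$ act by $1$ on the \emph{trivial} module and by $0$ on the \emph{sign}
module. We write $\GG(q)$ and $\KK(q)$ for the Grothendieck rings of this tower,
with their bases.

For $q\ne0$, let $\ell$ be the least integer such that
$1+q+\cdots+q^{\ell-1}=0$, with $\ell=\infty$ if there is none. We need the
following facts.

\smallskip
(H1) \cite{LLT,Mat} The algebra $H_n(q)$ is symmetric, and semisimple for
$n<\ell$. Sending Specht modules to Schur functions identifies $\GG(q)$ with
$\Sym/(p_\ell,p_{2\ell},\ldots)$ and $\KK(q)$ with $\Sym^{(\ell)}$ over $\QQ$,
where $\Sym^{(\infty)}=\Sym$. In particular, a projective module is determined by
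its composition factors. The Specht modules of $\ell$-cores are simple and
projective. The indecomposable projective $H_\ell(q)$-modules which are not
simple have classes $s_{(\ell-j,1^j)}+s_{(\ell-j+1,1^{j-1})}$, for $1\le j<\ell$.

(H2) \cite{Du} Every indecomposable module is relatively projective with respect
to a parabolic subalgebra whose parts are all $1$ or $\ell$. Hence, for $n\ge2$
and $n\ne\ell$, a module is projective if its restrictions to all proper
parabolic subalgebras are projective.

(H3) \cite{Bru,GV} The restriction of a simple $H_n(q)$-module to $H_{n-1}(q)$ is
a direct sum of indecomposable modules lying in distinct blocks.

\smallskip
For $q=0$, the simple modules have dimension one \cite{Nor}. We label them by
words $w\in\{a,b\}^{n-1}$, where $\pi_k$ acts by $1$ if $w_k=a$ and by $0$ if
$w_k=b$. The class of this module in $\GG(0)=\QSym$ is the fundamental
quasi-symmetric function $F_w$ whose descents are the positions of the letters
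$b$. The indecomposable projective modules are the ribbons $R_I$ of
$\KK(0)=\NCSF$ \cite{KT}. The primitive elements of degree $n$ in $\QSym$ are
the multiples of $p_n=\sum_w(-1)^{|w|_b}F_w$.

\subsection{Binary words}

We regard $\{a,b\}^m$ as the vertex set of a cube. An edge has \emph{direction}
$k$ if its ends differ in the $k$-th letter. For a word $u$ of length $m-1$, let
$E(u)$ be the set of its \emph{extensions}, the words obtained by inserting one
letter. We then call $u$ a \emph{deletion} of these words. The product rule of
$\QSym$ gives $F_u\,p_1=\sum_{w\in E(u)}F_w$.

\begin{lemma}\label{words}
Let $m\ge3$.

{\rm(1)} $E(u)$ is a tree with one edge in each direction, the edge of direction
$m$ being $\{ua,ub\}$. Its complement is connected. Every vertex has a neighbor
outside $E(u)$, except $a^m$ for $u=a^{m-1}$, and $b^m$ for $u=b^{m-1}$.

{\rm(2)} \cite{Lev} Two distinct words of the same length have at most two common
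extensions, and at most two common deletions.

{\rm(3)} A word of length $m$ is determined by the set of its deletions.
\end{lemma}

\begin{proof}
(1) The two insertions at position $k$ form an edge of direction $k$, and
consecutive edges meet. A vertex lies on all $m$ edges only in the two stated
cases. Take a leaf, and let $k$ be the direction of its edge. The facet of the
cube transverse to $k$ which contains this leaf has no other vertex of $E(u)$,
and stays connected without the leaf. Every vertex of the complement lies in this
punctured facet or is adjacent to it.

(3) The number of deletions of a word is its number of runs. By (2), two distinct
words with the same deletions have at most two runs each. For such words, the
claim is immediate.
\end{proof}

\section{Modules of one color}

Fix a color $i$ and set $X=S_i$. In this section, all modules have color $i$. We
write $X^n=X\circ\cdots\circ X$, a module of dimension $n!$. Let $\mm_n$ be the
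annihilator of $X^{\otimes n}$ in $A_1^{\otimes n}$. Then $\Hom(X^n,M)$ is the
subspace $M^0$ of $M$ killed by $\mm_n$, and every simple module is a quotient of
$X^n$.

If $\dim\End(X^n)=n!$, then $\mm_n$ kills $X^n$. In this case, $A_n\mm_n$ is a
two-sided ideal, and $\bar A_n=A_n/A_n\mm_n$ is the algebra $\End(X^n)^{\rm op}$.
The simple modules are $\bar A_n$-modules, and their restrictions and inductions
can be computed with the algebras $\bar A_n$ wherever these are defined.

Since $\dim X^2=2$, there are at most two simple modules in degree $2$. We call
the color \emph{nondegenerate} if there are two, say $a$ and $b$, and we assume
this until the end of the section. Then $X^2=a\oplus b$. The projection onto $a$
defines idempotents $\pi_1,\ldots,\pi_{n-1}$ in $\End(X^n)$, and $\pi_j$ commutes
with $\pi_k$ for $|j-k|\ge2$.

\subsection{The braid relation}

A module of degree $3$ has two restrictions to $A_2$, along $(2,1)$ and $(1,2)$.
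Both have class $2a+b$ for $a\circ X$ and $X\circ a$, and class $a+2b$ for
$b\circ X$ and $X\circ b$.

\begin{lemma}\label{three}
The $\pi_k$ satisfy \eqref{braid} for some $t\in\CC$. If $t\ne1$, there are
modules $U,U'$ of dimension $1$ and $N,N'$ of dimension $2$ such that
\begin{equation}\label{four}
a\circ X\simeq U\oplus N,\quad X\circ a\simeq U\oplus N',\quad
b\circ X\simeq U'\oplus N',\quad X\circ b\simeq U'\oplus N.
\end{equation}
Both restrictions are $a$ for $U$, $b$ for $U'$, and $a+b$ for $N$ and $N'$.
\end{lemma}

\begin{proof}
Set $\delta=\pi_1-\pi_2$ and $\sigma=\pi_1+\pi_2-1$. Then $\delta^2$ commutes with
$\pi_1$ and $\pi_2$, and
\begin{gather*}
\delta^2+\sigma^2=1,\qquad \sigma\pi_1=\pi_2\sigma,\qquad
\delta\pi_1=(1-\pi_2)\delta,\\
\pi_1\pi_2\pi_1-\pi_2\pi_1\pi_2=\delta-\delta^3.
\end{gather*}
So we have to prove that $\delta^3=(1-t)\delta$. Write $X^3=Y\oplus Y'$, with
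$\delta$ nilpotent on $Y$ and invertible on $Y'$. Set $U=\pi_1Y$, $U'=(1-\pi_1)Y$,
$N=\pi_1Y'$ and $N'=(1-\pi_1)Y'$. Since $\sigma$ is invertible on $Y$ and $\delta$
on $Y'$, we get \eqref{four}. It follows that $N$ and $N'$ have restrictions of
the same class.

Suppose that $N=0$, so that $\delta$ is nilpotent. The space
$\Hom(a\circ X,X\circ b)$ has dimension at most $1$, by Frobenius reciprocity. It
contains $\delta\pi_1$, and $\delta^2$ acts nilpotently on it. Hence
$\delta^3\pi_1=0$. In the same way $\delta^3(1-\pi_1)=0$, and $t=1$.

Suppose that $N\ne0$. By \eqref{four} and Frobenius reciprocity, the restrictions
of $N$ and $N'$ contain both $a$ and $b$. They are bounded by $2a+b$ and by
$a+2b$, so they are equal to $a+b$. Thus $U$ and $U'$ are nonisomorphic of
dimension $1$, and $\delta=0$ on $Y$. Moreover,
$\dim\End(N)\le\dim\Hom(a\circ X,N)\le1$, so $\delta^2$ acts on $N$ by a scalar
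$c\ne0$, and likewise on $N'$ by $c'\ne0$. If $c\ne c'$, then $N$ and $N'$ are
stable under $\pi_2$. As $\delta$ is invertible and equal to $1-\pi_2$ on $N$ and
to $-\pi_2$ on $N'$, this gives $c=c'=1$, a contradiction. So $\delta^3=c\delta$
and $t=1-c\ne1$.
\end{proof}

Choose $q\ne-1$ with $t=q/(1+q)^2$. We have obtained morphisms
\begin{equation}\label{hecke}
H_n(q)\longrightarrow\End(X^n),
\end{equation}
compatible with the embeddings. Let $h_n$ (resp.\ $e_n$) be the submodule of
$X^n$ on which all the $\pi_k$ act by $1$ (resp.\ $0$). For a composition $I$, let
$h_I$ and $e_I$ be the corresponding induction products. We use the same letters
for complete and elementary symmetric functions. By exactness of induction,
$h_{n-j}\circ e_j$ is the module of $H_n(q)$-morphisms to $X^n$ from the module
induced by the trivial and sign modules of $H_{n-j}(q)\otimes H_j(q)$.

\subsection{Hooks}

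The next lemma controls what can happen in a new degree.

\begin{lemma}\label{hook}
Let $n\ge4$. Suppose that, in degrees less than $n$, the based Hopf algebra
$\GG^{(i)}$ agrees with $\GG(q')$ for some $q'\ne-1$, with $h_k$ and $e_k$ as
trivial and sign modules. If $A_n$-modules $Z_0,\ldots,Z_{n-1}$ satisfy
\[
[Z_{j-1}]+[Z_j]=[h_{n-j}\circ e_j]\qquad(1\le j\le n-1),
\]
then $Z_0$ and $Z_{n-1}$ have dimension $1$.
\end{lemma}

\begin{proof}
The Schur functions $\sigma_j=s_{(n-j,1^j)}$ satisfy the same recursion. So for
each composition $I\ne(n)$, there is a class $\omega$ such that
\[
[\Res_IZ_j]=\Delta_I\sigma_j+(-1)^j\omega\qquad(0\le j\le n-1).
\]
Two of the indices $0,1,n-2,n-1$ are even, and two are odd. We choose $I$ so that,
for each of these two pairs, the two classes $\Delta_I\sigma_j$ have no simple
constituent in common. The even pair then gives $\omega\ge0$, and the odd pair
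gives $\omega\le0$. Hence $\omega=0$, which proves the lemma.

For $n\ge6$, take $I=(2,2,2,1^{n-6})$. The constituents involve at most one factor
$b$ for $j\le1$, and at most one factor $a$ for $j\ge n-2$. For $n=4$, take
$I=(2,2)$. The four classes are $aa$, $aa+ab+ba$, $bb+ab+ba$ and $bb$. For $n=5$,
take $I=(3,2)$, for which
\[
\Delta_I\sigma_1=s_3\otimes(a+b)+s_{21}\otimes a,\qquad
\Delta_I\sigma_3=s_{111}\otimes(a+b)+s_{21}\otimes b.
\]
This works unless $q'$ is a primitive cube root of unity. In that case take
$I=(4,1)$, since $s_4$, $s_{31}$, $s_{211}$ and $s_{1111}$ are then the classes of
four distinct simple modules.
\end{proof}

\subsection{The case $t\ne0$}

\begin{proposition}\label{qnonzero}
If $t\ne0$, the morphisms \eqref{hecke} are isomorphisms. Hence
$\bar A_n\simeq H_n(q)$ and $\GG^{(i)}\simeq\GG(q)$.
\end{proposition}

\begin{proof}
Here $q\ne0$ and $\ell\ge3$. Write $H_n=H_n(q)$, and let $Y_n$ be $X^n$ regarded
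as an $H_n$-module. Since $\dim\End(X^n)\le n!$, it suffices to prove that $Y_n$
is faithful. We argue by induction, the case $n=2$ being clear.

Let $0<k<n$. The module $Y_n=A_n\otimes_{A_{(k,n-k)}}(Y_k\otimes Y_{n-k})$ is a
direct summand of a sum of copies of $Y_k\otimes Y_{n-k}$. So it is projective
over $H_k\otimes H_{n-k}$. Each idempotent of $H_k\otimes H_{n-k}$ has rank
$\binom nk$ times larger on $Y_n$ than on $Y_k\otimes Y_{n-k}$. Thus
$[Y_n]-[H_n]$ is primitive in $\GG(q)$, and by (H1),
\begin{equation}\label{gamma}
[Y_n]=p_1^n+\gamma p_n,\qquad\text{with $\gamma=0$ if $\ell$ divides $n$.}
\end{equation}

\emph{Case $n=3\ne\ell$.} Here $t\ne0,1$ and $H_3$ is semisimple. In the proof of
Lemma~\ref{three}, $U$ is the trivial module, $U'$ is the sign module, and $Y'$
contains neither. So all three simple modules occur.

\emph{Case $n\ge4$, $n\ne\ell$.} By (H2), $Y_n$ is projective, hence injective.
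Let $Z_j=\Hom_{H_n}(W_j,Y_n)$, where $W_j$ is the Specht module of shape
$(n-j,1^j)$. These $A_n$-modules satisfy the hypothesis of Lemma~\ref{hook},
because $\Hom_{H_n}(-,Y_n)$ is exact. Now $\dim Z_0$ is the multiplicity in $Y_n$
of the projective cover of the trivial module, which is $1+\gamma$ by
\eqref{gamma}. Therefore $\gamma=0$, and $Y_n\simeq H_n$.

\emph{Case $n=\ell$.} By \eqref{gamma}, all simple projective $H_\ell$-modules
occur in $Y_\ell$. To deal with the other projective modules, we go up to degree
$\ell+1$. For $1\le j\le\ell-1$, the hook $(\ell+1-j,1^j)$ is an $\ell$-core. Let
$W_j$ be its Specht module and $\sigma_j$ its Schur function. The modules induced
from the trivial and from the sign module of $H_{\ell-1}\otimes H_2$ decompose as
$W_0\oplus W_1$ and $W_{\ell-1}\oplus W_\ell$, where $W_0$ and $W_\ell$ are
projective of classes
\[
\sigma_0=s_{(\ell+1)}+s_{(\ell-1,2)},\qquad
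\sigma_\ell=s_{(1^{\ell+1})}+s_{(2,2,1^{\ell-3})}.
\]
Set $Z_j=\Hom_{H_{\ell+1}}(W_j,Y_{\ell+1})$ for $0\le j\le\ell$. Each
$Z_{j-1}\oplus Z_j$ is an induction product of two modules $h_k$ or $e_k$ with
$k<\ell$. Hence, for $I=(2,\ell-1)$, there is a class $\omega$ such that
\[
[\Res_IZ_j]=\Delta_I\sigma_j+(-1)^j\omega\qquad(0\le j\le\ell).
\]
If $Z_j=0$ with $1\le j\le\ell-2$, then $\Delta_I\sigma_{j+2}\ge\Delta_I\sigma_j$.
This is false, because $s_2\otimes s_{(\ell-1-j,1^j)}$ occurs on the right and not
on the left, by Pieri's rule. Conjugating all partitions shows in the same way
that $Z_{\ell-1}\ne0$.

Thus $W_1,\ldots,W_{\ell-1}$ are direct summands of $Y_{\ell+1}$. By (H1), their
restrictions to $H_\ell$ are all the indecomposable projective modules which are
not simple. An element of $H_\ell$ which kills $Y_\ell$ also kills
$Y_{\ell+1}=Y_\ell\circ X$. It therefore kills all projective modules, and is
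zero.
\end{proof}

\subsection{The case $t=0$: symmetric functions}

From now on $q=0$. The morphisms \eqref{hecke} need no longer be injective, and
there are two branches, according to whether the module $N$ of Lemma~\ref{three}
is simple. The first one is the behavior of linearized categories of crystals
(see \cite{EP}).

In both branches, $h_I$ and $e_I$ are images of idempotents of $H_n(0)$. The
identity $R_{n-j}R_{1^j}=R_{(n-j+1,1^{j-1})}+R_{(n-j,1^j)}$ between projective
$H_n(0)$-modules gives decompositions
\begin{equation}\label{Z}
h_{n-j}\circ e_j\simeq Z_{j-1}\oplus Z_j,\qquad Z_0=h_n,\quad Z_{n-1}=e_n.
\end{equation}
In each inductive step below, Lemma~\ref{hook} thus shows that $h_n$ and $e_n$
have dimension $1$. Since $h_n$ is a quotient of $h_k\circ h_{n-k}$, it restricts
to $h_k\otimes h_{n-k}$, and similarly for $e_n$.

If one of $N,N'$ is simple, then $N\simeq N'$. Indeed, if $N$ is simple, $b$ lies
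in the head or in the socle of its first restriction, so that $b\circ X$ contains
$N$ by Lemma~\ref{recip}. The argument for $N'$ is the same.

\begin{proposition}\label{schur}
If $t=0$ and $N$ is simple, then $\GG^{(i)}\simeq\Sym$, and the simple modules
correspond to the Schur functions.
\end{proposition}

\begin{proof}
For a module $L$, let $f_L\in\QSym$ be the class of the $H_n(0)$-module
$L^0=\Hom(X^n,L)$. We prove by induction that $X^n$ is semisimple and killed by
$\mm_n$, and that $L\mapsto f_L$ sends the simple modules bijectively to the Schur
functions, compatibly with products and coproducts. For $n=3$, this follows from
$X^3\simeq U\oplus U'\oplus N\oplus N$. Let $n\ge4$, and let $L$ be simple.

The coefficient of the monomial function $M_I$ in $f_L$ is
$m_I=\dim\Hom(h_I,L)$. Let $\psi$ be the involution of $\QSym$ which exchanges the
letters $a$ and $b$, so that $\psi(s_\lambda)=s_{\lambda'}$. The coefficient of
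$M_J$ in $\psi(f_L)$ is $m'_J=\dim\Hom(e_J,L)$. Write $I^*$ for the partition
obtained by sorting $I$, and $\le$ for the dominance order. We claim that
\begin{equation}\label{GR}
m_I>0\ \text{ and }\ m'_J>0\quad\Longrightarrow\quad I^*\le(J^*)'.
\end{equation}
Indeed, if $J\ne(n)$, then $\Res_Jh_I$ contains the sign module. So
$\langle h_I,e_J\rangle\ne0$ in $\Sym$, which gives the inequality. The case
$I\ne(n)$ is symmetric, and $I=J=(n)$ is impossible since $h_n\not\simeq e_n$.

The space $L^0$ is a module over $\bar A_k\otimes\bar A_{n-k}$ for $0<k<n$. So the
reduced coproduct of $f_L$ lies in $\Sym\otimes\Sym$. Hence $m_I$ and $m'_I$ depend
only on $I^*$ when $I$ has at least three parts. If $f_L$ were not symmetric, we
would have $m_I>0$ and $m'_J>0$ for some $I$ and $J$ with two unequal parts each.
This contradicts \eqref{GR}, as $n\ge4$.

Thus $f_L=\sum c_\lambda s_\lambda$. If $\lambda$ is maximal and $\mu$ is minimal in
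the support of this sum, then $m_\lambda=c_\lambda$ and $m'_{\mu'}=c_\mu$ are
positive, so $\lambda\le\mu$. Therefore $f_L=c\,s_\lambda$ for a single $\lambda$,
and $L$ is a quotient of both $h_\lambda$ and $e_{\lambda'}$. If $\lambda=(n)$, then
$L=h_n$. Otherwise, $\Res_\lambda e_{\lambda'}$ contains the trivial module exactly
once. In both cases $c=1$, and $\lambda$ determines $L$. We write $L=L_\lambda$.

All partitions occur. A simple quotient of $Z_1$ is not $h_n$, because
$\dim\Hom(h_{n-1}\circ X,h_n)=1$. So it is $L_{(n-1,1)}$. For
$\lambda\ne(n),(n-1,1)$, let $L_\mu$ be the composition factor of $e_{\lambda'}$
whose restriction to $A_\lambda$ contains the trivial module. Then $\lambda\le\mu$,
since $e_{\mu'}$ contains $L_\mu$. We have $\mu\ne(n)$, since
$\Res_{(n-1,1)}e_{\lambda'}$ does not contain the trivial module. As
$\Res_\mu e_{\lambda'}$ does contain it, $\mu\le\lambda$. So $\mu=\lambda$.

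Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The module
$L_\lambda$ has dimension at least $f^\lambda=\dim L_\lambda^0$, and occurs
$f^\lambda$ times in the head of $X^n$. Since $\sum(f^\lambda)^2=n!$, the module
$X^n$ is semisimple and $L_\lambda=L_\lambda^0$.

Compatibility with coproducts is now clear. For a product $M=L_\mu\circ L_\nu$, the
difference $f_M-s_\mu s_\nu$ is primitive, hence a multiple of $p_n$. The module $M$
is semisimple, being a summand of $X^n$. By Frobenius reciprocity, $f_M$ and
$s_\mu s_\nu$ have the same coefficient of $s_n$. So they are equal.
\end{proof}

\subsection{The case $t=0$: quasi-symmetric functions}

\begin{proposition}\label{qsym}
If $t=0$ and $N$ is not simple, then all simple modules have dimension $1$. They
can be labelled $L_w$, with $w\in\{a,b\}^{n-1}$, so that $L_w\mapsto F_w$ is an
isomorphism $\GG^{(i)}\simeq\QSym$.
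\end{proposition}

\begin{proof}
By \eqref{four}, the head of $N$ is a simple module $L_{ab}$ with restrictions $a$
and $b$, and the head of $N'$ is a simple module $L_{ba}$ with restrictions $b$ and
$a$. The other factor of $N$ is a quotient of $b\circ X$, so it is $L_{ba}$.
Likewise, the other factor of $N'$ is $L_{ab}$. This settles degree $3$. Let
$n\ge4$ and $m=n-1$, and assume the result in smaller degrees.

\emph{Characters.} A \emph{character} of an $A_n$-module $M$ is a function
$c:\{a,b\}^m\to\ZZ$ such that $\sum c(w)F_w$ has the same reduced coproduct as
$[M]$. This means that, for each edge $\{uav,ubv\}$ of the cube, $c(uav)+c(ubv)$ is
the multiplicity of $L_u\otimes L_v$ in the restriction of $M$. Characters exist:
give each $M_I$ with $I\ne(n)$ the multiplicity of the trivial module in $\Res_IM$
as its coefficient. They are unique up to multiples of the function $(-1)^{|w|_b}$.

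Let $L$ be simple, say a quotient of $L_u\circ X$. For any edge $\{w,w'\}$, we have
\[
0\le c(w)+c(w')\le|E(u)\cap\{w,w'\}|.
\]
By Lemma~\ref{words}(1), we can normalize $c$ so that it vanishes outside $E(u)$.
Then $c(w)\in\{0,1\}$, except perhaps for $w=a^m$ or $b^m$ when $u$ is constant. Let
$u=a^{m-1}$, the other case being symmetric. By \eqref{Z}, either $L=h_n$ or $L$ is
a quotient of $Z_1$. In the first case $c(a^m)=1$. In the second case,
$\Res_{(m,1)}L$ contains $h_m\otimes X$ exactly once, so $c(a^m)+c(a^{m-1}b)=1$.
Moreover, $L$ is a quotient of $h_{n-2}\circ b$, so $c(a^{m-1}b)=1$ and $c(a^m)=0$.

Thus $c$ is the indicator function of a subset $\supp L$ of $E(u)$. It is the only
nonnegative character of $L$. Indeed, it vanishes on some word of each parity of
$|w|_b$, because $E(u)$ has at most $m<2^{m-1}$ words of each parity. We extend
$L\mapsto c$ additively.

\emph{Products.} The character of $L_u\circ L_v$ is nonnegative, and differs from
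the coefficients of $F_uF_v$ by a multiple of $(-1)^{|w|_b}$. The words occurring
in $F_uF_v$ have at least $|uv|_a$ letters $a$ and at least $|uv|_b$ letters $b$,
and $|uv|=m-1$. If $|uv|_b\ge2$, then $a^m$ and $a^{m-1}b$ do not occur, and
similarly if $|uv|_a\ge2$. Otherwise $m=3$, and $aaa$ and $bbb$ do not occur. In
all cases a word of each parity is missing, so the multiple is zero. In particular,
the supports of the composition factors of $L_u\circ X$ form a partition of $E(u)$.

\emph{Supports.} It remains to show that every word is the support of exactly one
simple module, and that there are no other supports. Let $D(L)$ be the set of $u$
such that $L_u\otimes X$ lies in the head or in the socle of $\Res_{(m,1)}L$. For
$u\in D(L)$, the module $L_u\circ X$ contains $L$, so $\supp L\subset E(u)$. Say that
$L$ is \emph{doubled at $u$} if $D(L)=\{u\}$ and $\dim L>1$. Then $L_u\otimes X$
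occurs twice, so that $ua$ and $ub$ are in $\supp L$. If $L$ is not doubled, then
$\dim L\le2$ by Lemma~\ref{words}(2), and $D(L)$ contains the prefix of length $m-1$
of each word of $\supp L$.

Suppose that $L$ is doubled at $u$. Let $u'$ be $ua$ with its first letter removed,
and let $L'$ be the factor of $L_{u'}\circ X$ whose support contains $ua$. If $L'$
were not doubled, then $u\in D(L')$. So $L'$ would be the factor of $L_u\circ X$
whose support contains $ua$, that is $L'=L$, which is absurd. Hence $L'$ is doubled
at some $u''$. Since $\{u''a,u''b\}\subset E(u')$, we get $u''=u'$. Iterating, we
reach a module doubled at $a^{m-1}$. But the factor of $h_m\circ X$ whose support
contains $a^m$ is $h_n$, of dimension $1$.

So no module is doubled. Each word $w$ then lies in the support of exactly one
simple module, since that module is a factor of $L_u\circ X$ for the prefix $u$ of
$w$. If $w$ and $w'$ lie in the same support, then every $E(u)$ which contains one
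of them contains the other. By Lemma~\ref{words}(3), $w=w'$.
\end{proof}

\section{Modules of several colors}

\subsection{Commuting colors}

Let $i\ne j$. The module $S_i\circ S_j$ has words $ij$ and $ji$. We say that $i$ and
$j$ \emph{commute} if it is simple. By Lemma~\ref{crystal}, it is then the only
simple module of this evaluation. Otherwise there are two, of dimension $1$, with
words $ij$ and $ji$. The \emph{commutation graph} $\Gamma$ has the colors as
vertices and the commuting pairs as edges.

Two words are \emph{equivalent} if they differ by exchanges of adjacent commuting
colors. This holds if and only if they have the same evaluation, and the same
subword on each pair of noncommuting colors. Restriction to $A_2$ shows that
equivalent words have the same multiplicity in any module. A simple module is
\emph{pure} if all its words are equivalent. Let $\eps_i(w)$ be the number of
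letters $i$ which precede, in $w$, every letter $j\ne i$ not commuting with $i$.
Then $\eps_i(L)$ is the maximum of $\eps_i(w)$ over the words of $L$.

From now on, Greek letters $\lambda,\mu,\nu$ denote monochromatic simple modules,
and $P_\lambda$ is the projective cover of $\lambda$.

\begin{lemma}\label{commute}
If $\lambda$ and $\nu$ have commuting colors, then
$P_\lambda\circ P_\nu\simeq P_\nu\circ P_\lambda$.
\end{lemma}

\begin{proof}
Let $L$ be a simple module with the evaluation of $\lambda\circ\nu$. All words of
this evaluation are equivalent. By Lemma~\ref{crystal}, the part of $\Res L$ in
which the color of $\lambda$ comes first is a simple module $\lambda_1\otimes\nu_1$.
Comparing dimensions, $L=\lambda_1\circ\nu_1$. By the Mackey formula, the part in
which this color comes last is $\nu_1\otimes\lambda_1$. So the two projective
modules have the same pairing with $L$.
\end{proof}

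\subsection{A condition on restrictions}

The only property of a color that we shall use is the following one.

\smallskip
(R) \emph{Let $\lambda$ be a simple module of this color, of degree $m\ge2$. Let
$\beta$ be a linear endomorphism of $\lambda$ commuting with $A_{m-1}\otimes1$. If
there is a chain $\lambda=F_0\supset F_1\supset\cdots\supset F_s=0$ of
$(1\otimes A_{m-1})$-submodules with $\beta F_k\subset F_{k+1}$, then $\beta=0$.}

\begin{lemma}\label{R}
Condition {\rm(R)} holds if the simple modules of the color have multiplicity-free
restrictions to $A_{m-1}$. It also holds if $\bar A_m\simeq H_m(q)$ for all $m$,
compatibly with the embeddings, for some $q\ne0$. In particular, it holds for every
nondegenerate color.
\end{lemma}

\begin{proof}
The map $\beta$ is nilpotent, and a multiplicity-free module has no nonzero
nilpotent endomorphism. This proves the first assertion.

For the second one, let $H'=H_{m-1}(q)\otimes1$ and $H''=1\otimes H_{m-1}(q)$. The
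invertible element $c=T_1\cdots T_{m-1}$ satisfies $cH'c^{-1}=H''$. Using minimal
coset representatives, we have $H_m(q)=H''H'+cH'$. Suppose that $\beta\ne0$, and let
$N$ be a simple $H'$-submodule of its image. Then $N\subset F_1$, and we can assume
that $F_1\ne\lambda$. Since $\lambda$ is simple,
\[
\lambda=H''N+cN=F_1+cN.
\]
The sum $F_1+cN$ is direct, because $cN$ is a simple $H''$-module. Applying
$c^{-1}$, we see that $N$ is a direct summand of the $H'$-module $\lambda$. By (H3),
it is a whole block component. Now $\beta$ preserves the block components, and
vanishes on the simple module $N$. So $N$ is not in its image, a contradiction.

The last assertion follows from Propositions~\ref{qnonzero}, \ref{schur}
and~\ref{qsym}.
\end{proof}

\begin{lemma}\label{constant}
Suppose that the color $i$ satisfies {\rm(R)}, and that all simple modules of degree
less than $n$ are pure. Let $L$ be a simple $A_n$-module. Then every word $w$ of $L$
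with $\eps_i(w)>0$ has $\eps_i(w)=\eps_i(L)$.
\end{lemma}

\begin{proof}
Let $m=\eps_i(L)\ge1$, and let $S_i\otimes F$ be a simple submodule of $1_iL$. Then
$L$ is a quotient of $S_i\circ F$, and $F$ is pure. So $\eps_i(F)=m-1$, and $\eps_i$
takes only the values $m$ and $m-1$ on the words of $L$. Suppose that the value
$p=m-1$ is positive and is attained.

The composition factors of the $A_{(p,n-p)}$-module $M=1_{i^p}L$ are of the form
$\nu\otimes F$, with $F$ pure. We have $\eps_i(F)=0$ or $1$, and both cases occur. If
$\eps_i(F)=0$, the words of $\nu\circ F$ have $\eps_i\le p$, so $\nu\circ F$ does not
contain $L$. By Lemmas~\ref{recip} and~\ref{crystal}(1), such a factor lies neither
in the head nor in the socle of $M$.

Let $B=1\otimes A_{n-p}$, and let $f\in B$ be the idempotent $1_i$ placed in position
$m$. By Lemma~\ref{crystal},
\[
V=fM=1_{i^m}L=\lambda\otimes L'
\]
is a simple $A_{(m,n-m)}$-module. Let $\mathfrak a$ be the ideal of $B$ generated by
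the idempotents $1_u$, for the words $u$ of length $n-p$ with $\eps_i(u)=0$. No simple
quotient of $M$ is killed by $f$, so $M=BV$. Hence $\mathfrak aV=\mathfrak aM$ is a
nonzero submodule of $M$. No simple submodule of $M$ is killed by $f$, so
$f\mathfrak af$ does not act by zero on $V$.

The image of $f\mathfrak af$ in $\End_\CC(V)$ commutes with $A_p$. It is also a
bimodule over the last factor $A_{n-m}$, which maps onto $\End_\CC(L')$. So this image
contains $\beta\otimes1$, for some nonzero endomorphism $\beta$ of $\lambda$ commuting
with $A_{m-1}\otimes1$.

Take a composition series $(M_k)$ of the $A_{(1,n-1)}$-module $1_iL$. The spaces
$1_{i^m}M_k$ are stable under $A_{(1,m-1,n-m)}$. So they are of the form
$F_k\otimes L'$, where $F_k$ is a $(1\otimes A_{m-1})$-submodule of $\lambda$. Let
$G=M_k/M_{k+1}$ be a layer with $1_{i^m}G\ne0$. By purity in degree $n-1$, all its
words have $\eps_i=m$. So $\mathfrak a$ kills $1_{i^p}G$. It follows that
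$\beta F_k\subset F_{k+1}$ for all $k$, which contradicts (R).
\end{proof}

\subsection{Simple and projective modules}

A sequence $(\lambda_1,\ldots,\lambda_k)$ of monochromatic simple modules of positive
degrees is \emph{reduced} if any two terms of the same color $i$ are separated by a
term whose color is different from $i$ and does not commute with $i$. Two reduced
sequences are \emph{equivalent} if they differ by exchanges of adjacent terms of
commuting colors. We say that $L$ \emph{contains} the sequence if the appropriate
restriction of $L$ contains $\lambda_1\otimes\cdots\otimes\lambda_k$. Every simple
module contains a reduced sequence in each equivalence class of its words: take a
word of the class with the fewest runs.

\begin{theorem}\label{glue}
Suppose that all colors of a Hopf tower satisfy {\rm(R)}. Then all simple modules are
pure. The modules
\begin{equation}\label{proj}
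P_{\lambda_1}\circ\cdots\circ P_{\lambda_k},
\end{equation}
where $(\lambda_1,\ldots,\lambda_k)$ runs over the reduced sequences up to
equivalence, form a complete list of pairwise nonisomorphic indecomposable projective
modules.
\end{theorem}

\begin{proof}
We prove by induction on the degree $n$ that the simple modules are pure, and that
each reduced sequence is contained in exactly one simple module, with multiplicity
one.

Let $(\lambda_1,\ldots,\lambda_k)$ be reduced of degree $n$, where $\lambda_1$ has
color $i$ and degree $m$. The tail $(\lambda_2,\ldots,\lambda_k)$ is contained in a
unique simple module $L'$. It is pure, so $\eps_i(L')=0$. The simple module $L$
attached to $(\lambda_1,L')$ by Lemma~\ref{crystal} contains the sequence exactly
once. Any simple module $\tilde L$ containing the sequence has a word with
$\eps_i=m$. So $\eps_i(\tilde L)=m$ by Lemma~\ref{constant}. Then
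$1_{i^m}\tilde L=\lambda_1\otimes L'$, and $\tilde L=L$.

We now show that $L$ is pure. Let $w$ be the word of the sequence. Fix an index $s$,
let $j$ be the color of $\lambda_s$, and write $\lambda_s$ as a quotient of
$\mu\circ S_j$, with $\mu$ simple and possibly of degree $0$. Let $L''$ be a simple
quotient of $\lambda_1\circ\cdots\circ\mu\circ\cdots\circ\lambda_k$, with $\mu$ in
place of $\lambda_s$. By the Mackey formula, $L''\circ S_j$ contains the sequence. By
uniqueness, it contains $L$. Since $L''$ is pure, we obtain the following statement.
If any one letter is deleted from $w$, then every word of $L$ arises by inserting this
letter into a word equivalent to the result.

Suppose that $L$ has a word $\tilde w$ not equivalent to $w$. Their subwords on some
pair of noncommuting colors are different. No third color occurs in $w$, as we see by
deleting such a letter. So $w$ and $\tilde w$ are binary words, and every deletion of
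$w$ is a deletion of $\tilde w$. The converse holds by symmetry.
Lemma~\ref{words}(3) gives $n=2$, and in this degree all simple modules are pure. This
contradiction completes the induction.

By Frobenius reciprocity, \eqref{proj} is the projective cover of the simple module
containing the sequence. By Lemma~\ref{commute}, it depends only on the equivalence
class. Finally, let two reduced sequences be contained in the same $L$, the first one
starting with color $i$. Their words are equivalent, so we can move a term of color $i$
to the front of the second one. Both first terms then have degree $\eps_i(L)$. By
Lemma~\ref{crystal}, they are equal, and the tails are contained in the same simple
module. The tails are equivalent by induction.
\end{proof}

\section{The Grothendieck rings}

Let $\Gamma$ be a simple graph on $\{1,\ldots,r\}$, and let $K_1,\ldots,K_r$ be graded
connected Hopf algebras with homogeneous bases. Their \emph{graph product} is the
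quotient of their free product by the relations $xy=yx$, for $x\in K_i$, $y\in K_j$ and
$\{i,j\}$ an edge of $\Gamma$. It is a Hopf algebra, spanned by the products of reduced
sequences of basis elements, taken up to equivalence.

By Lemma~\ref{commute}, the graph product of the $\KK^{(i)}$ maps to $\KK$. Under the
hypothesis of Theorem~\ref{glue}, this spanning set is sent bijectively to a basis. So
\emph{$\KK$ is the graph product of the $\KK^{(i)}$}.

\subsection{Construction of towers}

The following algebras combine the presentation by color idempotents of \cite{HNT} with
the crossings of \cite{KL}. Given $\Gamma$ and $q_1,\ldots,q_r\in\CC$, let $A_n$ be
generated by orthogonal idempotents $1_w$ of sum $1$, indexed by the color words of
length $n$, and by $T_1,\ldots,T_{n-1}$. The relations are the braid relations,
$T_k1_w=1_{ws_k}T_k$ where $s_k$ exchanges the letters in positions $k$ and $k+1$, and
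\begin{equation}\label{pres}
T_k^21_w=
\begin{cases}
((q_i-1)T_k+q_i)1_w&\text{if $w_k=w_{k+1}=i$},\\
1_w&\text{if $\{w_k,w_{k+1}\}$ is an edge of $\Gamma$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{exist}
These algebras form a Hopf tower, and $\KK$ is the graph product of the $\KK(q_i)$
along $\Gamma$.
\end{proposition}

\begin{proof}
Replace the $0$ in \eqref{pres} by $z1_w$, where $z$ is an indeterminate. The elements
$T_\sigma1_w$, for permutations $\sigma$, span the resulting algebra over $\CC[z]$. It
acts on the free $\CC[z]$-module with one copy of $\bigotimes_iH_{|w|_i}(q_i)$ for each
word $w$, as follows. If $w_k$ and $w_{k+1}$ are the $p$-th and $(p+1)$-th letters $i$
of $w$, then $T_k$ acts as $T_p$ on the $i$-th tensor factor. If $w_k\ne w_{k+1}$, then
$T_k$ maps the copy $w$ identically to the copy $ws_k$, with a factor $z$ when
$w_k>w_{k+1}$ and these colors are not adjacent in $\Gamma$. The relations are
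immediate on words of length $3$. Acting on the unit of the copy $w$ shows that the
$T_\sigma1_w$ are linearly independent. So they remain a basis at $z=0$.

Hence $A_{m+n}$ is free over $A_m\otimes A_n$ on both sides, and the usual filtration by
double cosets gives the Mackey formula in $\GG$. This is enough for
Lemma~\ref{crystal}. The anti-automorphism fixing the generators defines a duality on
modules, which commutes with restriction and exchanges induction with coinduction. It
fixes the simple modules of Hecke algebras. By Lemma~\ref{crystal} and induction, it
fixes all simple modules. So induction and coinduction agree in $\GG$, and $\KK$ is the
dual Hopf algebra.

The modules of color $i$ are the $H_n(q_i)$-modules, and the commutation graph is
$\Gamma$. Lemma~\ref{R} and Theorem~\ref{glue} now apply.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $(A_n)$ be a Hopf tower, and let $r$ be the number of simple $A_1$-modules. Then
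$g_2\le g_1=r$. If $g_2=g_1$, there are a graph $\Gamma$ on $r$ vertices and numbers
$q_1,\ldots,q_r\ne-1$ such that $\KK$ is the graph product of
$\KK(q_1),\ldots,\KK(q_r)$ along $\Gamma$, as a Hopf algebra over $\ZZ$. The
indecomposable projective modules are the products of reduced sequences of basis
elements. Conversely, every such graph product comes from a Hopf tower with $g_2=g_1$.
\end{theorem}

\begin{proof}
By duality, $g_2$ is the rank of the group of primitive elements of degree $2$ in $\GG$.
An evaluation with two different colors contributes nothing to it. A single color
contributes $a-b$ if it is nondegenerate, and nothing otherwise. So $g_2$ is the number
of nondegenerate colors. If $g_2=r$, then Propositions~\ref{qnonzero}, \ref{schur}
and~\ref{qsym} give $\KK^{(i)}\simeq\KK(q_i)$, with $q_i=1$ in the second case and
$q_i=0$ in the third. We conclude by Lemma~\ref{R} and Theorem~\ref{glue}. The converse
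is Proposition~\ref{exist}.
\end{proof}

\begin{corollary}\label{inverse}
Let $H$ be a graded connected Hopf algebra over $\QQ$, of finite dimension in each
degree, which needs at least as many generators in degree $2$ as in degree $1$. Then
$H\simeq\KK\otimes\QQ$ for some Hopf tower if and only if $H$ is a graph product of
finitely many copies of $\Sym$, $\Sym^{(\ell)}$ $(\ell\ge3)$ and $\NCSF$. In this case,
$H$ is a quotient of $\MR^{(r)}$ with $r=\dim H_1$, so that $H$ is cocommutative and its
dual is commutative.
\end{corollary}

\begin{proof}
The first assertion restates the theorem. For the second one, $\Sym$ and
$\Sym^{(\ell)}$ are Hopf quotients of $\NCSF$ over $\QQ$, and $\MR^{(r)}$ is the graph
product of $r$ copies of $\NCSF$ with no edges.
\end{proof}

For example, let $\dim H_1=1$, and suppose that $H$ has a generator of degree $2$. Then
$H$ must be $\Sym$, $\Sym^{(\ell)}$ or $\NCSF$. The algebra $\QQ[h_1,\ldots,h_k]$ of
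$k$-Schur functions \cite{LLM} is finitely generated, so for $k\ge2$ it comes from no
tower, whatever the choice of $A_1$ and of the basis. The same holds for the peak algebra
of order $N\ge3$ of Krob and Thibon \cite{KT2}, which is noncommutative and has no
generator of degree $N$. When $\dim A_1=1$, the conclusion of Theorem~\ref{main} is the
one predicted by the weak form of the conjecture of \cite{BLL}.

\subsection{Degenerate colors}

Theorem~\ref{glue} does not require the colors to be nondegenerate. By Lemma~\ref{R}, it
also covers the colors which behave like the Hecke algebras at $q=-1$, and those whose
simple modules have dimension one, as for the nilCoxeter algebras \cite{Kho}.

Enveloping algebras of the positive parts of Kac-Moody algebras have $g_2=0$. They arise
from affine and quiver Hecke algebras \cite{Ari,KL}, which are infinite-dimensional. The
next result shows that this cannot be avoided, if the Chevalley generators are to be the
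classes $P_i$ of the projective covers of the $S_i$.

\begin{proposition}\label{serre}
In a Hopf tower, suppose that the color $i$ has exactly one simple module in each
degree, and that $j\ne i$ does not commute with $i$. Then $(\ad P_i)^k(P_j)\ne0$ in $\KK$
for all $k$.
\end{proposition}

\begin{proof}
Otherwise, let $s\ge1$ be the largest integer with $(\ad P_i)^s(P_j)\ne0$. Let
$\lambda_n$ be the simple module of color $i$ and degree $n$, and $d_n$ its dimension. For
a simple module $L$ with evaluation $i^nj$, let $\chi_L(k)$ be the multiplicity of the
word $i^{n-k}ji^k$. The relation $(\ad P_i)^{s+1}(P_j)=0$ says that $\chi_L$ is a
polynomial of degree at most $s$. By Lemma~\ref{crystal}, $L$ is determined by $n$ and
$\eps_i(L)$.

The elements $(\ad P_i)^k(P_j)\,P_i^{s-k}$, for $0\le k\le s$, are linearly independent
by the Poincar\'e-Birkhoff-Witt theorem. So there are $s+1$ simple modules with
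evaluation $i^sj$. One of them, $L'$, has $\eps_i(L')=0$, and its dimension is $d_s$. For
$n>s$, let $L$ be attached to $(\lambda_{n-s},L')$ by Lemma~\ref{crystal}. Then
$\chi_L(k)=0$ for $k<s$, and $\chi_L(s)=d_sd_{n-s}$. Hence
$\chi_L(n)=\binom ns d_sd_{n-s}$. On the other hand, $1_jL=S_j\otimes\lambda_n$, so that
$\chi_L(n)=d_n$. It follows that $d_n\ge n!/(s!)^{n/s}$ when $s$ divides $n$. For large
$n$, this contradicts $d_n^2\le\dim A_n=(\dim A_1)^n\,n!$.
\end{proof}

We have not classified the degenerate colors. In particular, we do not know whether the
ordinary peak algebra, which comes from a tower of superalgebras \cite{BHT}, also comes
from a tower of algebras.

\begin{thebibliography}{99}

\bibitem{Ari} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of
$G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996), 789--808.

\bibitem{BHT} N. Bergeron, F. Hivert and J.-Y. Thibon, \emph{The peak algebra and the
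Hecke-Clifford algebras at $q=0$}, J. Combin. Theory Ser. A \textbf{107} (2004), 1--19.

\bibitem{BLL} N. Bergeron, T. Lam and H. Li, \emph{Combinatorial Hopf algebras and towers
of algebras -- dimension, quantization and functoriality}, Algebr. Represent. Theory
\textbf{15} (2012), 675--696.

\bibitem{BL} N. Bergeron and H. Li, \emph{Algebraic structures on Grothendieck groups of a
tower of algebras}, J. Algebra \textbf{321} (2009), 2068--2084.

\bibitem{Bru} J. Brundan, \emph{Modular branching rules and the Mullineux map for Hecke
algebras of type $A$}, Proc. London Math. Soc. \textbf{77} (1998), 551--581.

\bibitem{Du} J. Du, \emph{The Green correspondence for the representations of Hecke
algebras of type $A_{r-1}$}, Trans. Amer. Math. Soc. \textbf{329} (1992), 273--287.

\bibitem{EP} P. Etingof and D. Penneys, \emph{Rigidity of non-negligible objects of
moderate growth in braided categories}, arXiv:2412.17681.

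\bibitem{GV} I. Grojnowski and M. Vazirani, \emph{Strong multiplicity one theorems for
affine Hecke algebras of type $A$}, Transform. Groups \textbf{6} (2001), 143--155.

\bibitem{HNT} F. Hivert, J.-C. Novelli and J.-Y. Thibon, \emph{Yang-Baxter bases of
$0$-Hecke algebras and representation theory of $0$-Ariki-Koike-Shoji algebras}, Adv.
Math. \textbf{205} (2006), 504--548.

\bibitem{KW} D. Kazhdan and H. Wenzl, \emph{Reconstructing monoidal categories}, I. M.
Gel'fand Seminar, Adv. Soviet Math. \textbf{16} (1993), 111--136.

\bibitem{Kho} M. Khovanov, \emph{Nilcoxeter algebras categorify the Weyl algebra}, Comm.
Algebra \textbf{29} (2001), 5033--5052.

\bibitem{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification
of quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem{KT} D. Krob and J.-Y. Thibon, \emph{Noncommutative symmetric functions IV:
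quantum linear groups and Hecke algebras at $q=0$}, J. Algebraic Combin. \textbf{6}
(1997), 339--376.

\bibitem{KT2} D. Krob and J.-Y. Thibon, \emph{Higher order peak algebras}, Ann. Comb.
\textbf{9} (2005), 411--430.

\bibitem{LLM} L. Lapointe, A. Lascoux and J. Morse, \emph{Tableau atoms and a new
Macdonald positivity conjecture}, Duke Math. J. \textbf{116} (2003), 103--146.

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Hecke algebras at roots of
unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. \textbf{181}
(1996), 205--263.

\bibitem{Lev} V. I. Levenshtein, \emph{Efficient reconstruction of sequences from their
subsequences or supersequences}, J. Combin. Theory Ser. A \textbf{93} (2001), 310--332.

\bibitem{Mat} A. Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric
group}, University Lecture Series \textbf{15}, Amer. Math. Soc., 1999.

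\bibitem{Nor} P. N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A
\textbf{27} (1979), 337--357.

\bibitem{Zel} A. V. Zelevinsky, \emph{Representations of finite classical groups. A Hopf
algebra approach}, Lecture Notes in Math. \textbf{869}, Springer, 1981.

\end{thebibliography}

\end{document}
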